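\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cx}{\mathcal{X}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\title{The maximum number of minimal-length\\ slice rank decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

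\begin{document}
\maketitle

\begin{abstract}
Karam proved that the one-variable functions in the minimal-length slice rank decompositions of an order-$d$ tensor with slice rank $k$ over $\F_q$ span at most $d^kq^{dk^2}$ different $d$-tuples of subspaces. We show that for $d \ge 4$ the optimal exponent of $q$ is $\lfloor k^2/4 \rfloor$. If $k \ge 2$ and $q^k$ exceeds a fixed power of $d$, then for even $d$ the maximum is exactly $d/2$ times the number of subspaces of $\F_q^k$, and we identify all tensors attaining it. For odd $d$ we obtain an exact formula in terms of the maximum for $d=3$. That case behaves differently: we prove that its maximum is $q^{\Theta(k)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper $\F$ is a finite field with $q$ elements, and $[k]=\{1,\dots,k\}$. An order-$d$ tensor is a multilinear form $T: E_1 \times \dots \times E_d \to \F$, where the $E_j$ are finite-dimensional vector spaces. None of our bounds depends on their dimensions. In coordinates, $T$ is a function $[n_1] \times \dots \times [n_d] \to \F$, and the functions of the $j$th variable alone are the elements of $E_j^*$. We write
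\[f(k)=\lfloor k^2/4 \rfloor, \qquad G_k=\sum_{i=0}^k \binom{k}{i}_q,\]
so that $G_k$ is the number of subspaces of $\F^k$. Since $\prod_{i \ge 1}(1-2^{-i})>1/4$, the Gaussian binomial coefficients satisfy
\begin{equation}\label{binomial}
q^{i(k-i)} \le \binom{k}{i}_q \le 4q^{i(k-i)}.
\end{equation}

A matrix with rank $k$ can be split into a part described by $i$ columns and a part described by $k-i$ rows. The span of these $i$ columns may be any subspace of the column space, which leaves $G_k$ choices. We ask how many such choices there can be for a tensor of higher order.

\begin{definition}
A \emph{slice rank decomposition} of $T$ is an identity
\begin{equation}\label{decomposition}
T(x_1,\dots,x_d)=\sum_{j=1}^d\sum_{i=1}^{r_j} a_{j,i}(x_j)\, b_{j,i}\big((x_{j'})_{j' \ne j}\big)
\end{equation}
with the $a_{j,i}$ linear and the $b_{j,i}$ multilinear. Its \emph{length} is $r_1+\dots+r_d$, and the \emph{slice rank} $\sr T$ is the least possible length. We write $\ca(T)$ for the set of tuples $(A_1,\dots,A_d)$, where $A_j=\langle a_{j,1},\dots,a_{j,r_j}\rangle$, that arise from decompositions with length $\sr T$. We write $N(d,k,q)$ for the maximum of $|\ca(T)|$ over order-$d$ tensors with slice rank $k$ over $\F$.
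\end{definition}

Tao \cite{Tao} introduced the slice rank to recast the work of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG}. Its basic properties were developed by Sawin and Tao \cite{ST}, and Gowers \cite{Gowers} proved that it is additive under direct sums.

The set $\ca(T)$ was studied by Karam \cite{Karam}. The first part of his main theorem, deduced from a result on sunflowers of subspaces, states that for $d \ge 3$
\begin{equation}\label{karam}
N(d,k,q) \le d^k q^{dk^2},
\end{equation}
and that there are at most $d^kq^{2dk^2}$ possibilities for the functions $a_{j,i}$ themselves. The second part describes completely how the $b_{j,i}$ can vary once the $a_{j,i}$ are fixed. For $d \ge 4$ and even $k$ he also gave an example with a constant times $q^{k^2/4}$ tuples. We know of no earlier improvement of \eqref{karam}.

Our aim is to replace both of Karam's counts by optimal ones. For $d \ge 4$ we show that products of matrices are the main source of tensors with many decompositions, which leads to an exact formula. For $d=3$ this source is absent, and we show that the exponent of $q$ drops from quadratic to linear in $k$. We do not determine the optimal constant in that linear exponent.

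Several neighbouring questions have been considered. Kazhdan and Polishchuk \cite{KP} and Polishchuk and Wang \cite{PW} studied the span, rather than the number, of the analogous spaces for polynomials. Lampert and Moshkovitz \cite{LM} classified the minimal-length slice rank decompositions of the determinant. Bei, Chen, Guan, Qiao and Sun \cite{BCGQS} bounded the number of maximal isotropic spaces of a space of alternating matrices in terms of the ambient dimension.

We now set up the language used in the proofs. A \emph{cover} of $T$ is a tuple $A=(A_1,\dots,A_d)$ of subspaces $A_j \subset E_j^*$ such that $T$ vanishes on $U_1 \times \dots \times U_d$, where $U_j \subset E_j$ is the annihilator of $A_j$. The letters $U_j$ will always have this meaning when a cover is given. The \emph{type} of $A$ is $r=(\dim A_1,\dots,\dim A_d)$, and its \emph{size} is $|r|=r_1+\dots+r_d$.

Expanding $T$ in bases which extend bases of the $A_j$ shows that $A$ is a cover if and only if these bases of the $A_j$ can serve as the $a_{j,i}$ in \eqref{decomposition}. This is the point of view of \cite{ST}. Thus $\ca(T)$ is the set of covers of least size, which we call \emph{minimal}.

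Let $\ca_r(T)$ be the set of minimal covers of type $r$, and let $N_r$ be the supremum of $|\ca_r(T)|$ over all order-$d$ tensors. We have $N_0=1$, and we put $N_r=0$ if $r$ has a negative entry. We denote by $e_j$ the $j$th standard basis vector of $\mathbb{Z}^d$. There are at most $d^k$ types of size $k$. Two simple facts will be used throughout.

\begin{lemma}\label{generation}
If $A$ is a minimal cover of $T$, then $A_j$ is spanned by the linear forms $T(u_1,\dots,u_{j-1},\cdot,u_{j+1},\dots,u_d)$ with $u_i \in U_i$ for all $i \neq j$.
\end{lemma}

\begin{proof}
These forms vanish on $U_j$, so they lie in $A_j$. Replacing $A_j$ by their span gives another cover, which cannot be smaller.
\end{proof}

\begin{lemma}\label{conditioning}
Let $W_j \subset E_j^*$ have dimension $w_j$ for each $j \in [d]$. Then at most $N_{r-w}$ covers $A \in \ca_r(T)$ satisfy $W_j \subset A_j$ for every $j$.
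\end{lemma}

\begin{proof}
Let $T'$ be the restriction of $T$ to the annihilators of the $W_j$. The map $A \mapsto (A_j/W_j)_j$ is a bijection from the covers of $T$ containing all the $W_j$ to the covers of $T'$, and it subtracts $w$ from the type. It therefore sends covers that are minimal for $T$ to covers that are minimal for $T'$.
\end{proof}

Section \ref{constructions} contains the constructions that provide our lower bounds. Section \ref{statements} states the results, and Section \ref{deduction} deduces the main theorem from three propositions. Section \ref{simple} proves a simple bound valid for every type. The propositions are proved in Section \ref{three}, for order-$3$ tensors, and in Section \ref{general}, for general $d$. These two sections are independent of each other. Section \ref{open} lists what remains open.

\section{Constructions of tensors with many decompositions}\label{constructions}

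The first construction is taken from \cite{Karam}.

\begin{construction}\label{diagonal}
The tensor $I_{d,k}=\sum_{i=1}^k x_{1,i}\cdots x_{d,i}$ has slice rank $k$ by \cite[Lemma 1]{Tao}. Assigning each of its $k$ terms to one of the $d$ coordinates gives $d^k$ minimal covers.
\end{construction}

\begin{construction}\label{matrix}
Let $M$ be a bilinear form with rank $k$, and let $B=\{M(\cdot,y): y \in E_2\}$. By Lemma \ref{generation}, a minimal cover satisfies $A_1 \subset B$ and $A_2=M(U_1,\cdot)$. Conversely, for every subspace $A_1 \subset B$ the space $M(U_1,\cdot)$ has dimension $k-\dim A_1$. Hence $\sr M=k$ and $|\ca(M)|=G_k$.
\end{construction}

Suppose next that $T=T_1 \otimes \dots \otimes T_p$, where the $T_i$ are non-zero tensors on the parts of a partition of $[d]$. Then $T$ vanishes on a product of subspaces if and only if one of the $T_i$ does. So a minimal cover of $T$ is a minimal cover of one factor, completed by zero subspaces, and
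\begin{equation}\label{product}
\sr T=\min_i \sr T_i, \qquad |\ca(T)|=\sum_{i:\ \sr T_i=\sr T}|\ca(T_i)|.
\end{equation}
Here a non-zero tensor of order $1$ has slice rank $1$. We call a non-zero tensor \emph{irreducible} if it is not such a product with $p \ge 2$. Karam's example is the product of a matrix with a tensor of large slice rank. We use as many matrices as possible.

\begin{construction}\label{extremal}
For even $d \ge 4$, a product of $d/2$ bilinear forms with rank $k$ has slice rank $k$ and has $\frac d2 G_k$ minimal covers. For odd $d \ge 5$, take a product of $(d-3)/2$ bilinear forms with rank $k$ and of an order-$3$ tensor with slice rank $k$ and $N(3,k,q)$ minimal covers. This product has slice rank $k$ and has $\frac{d-3}2 G_k+N(3,k,q)$ minimal covers.
\end{construction}

A reducible order-$3$ tensor has slice rank $1$, so for $d=3$ we need something else.

\begin{construction}\label{determinant}
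The determinant on $(\F^3)^3$ has slice rank $3$, a special case of \cite{LM}. Indeed, if it vanished on $U_1 \times U_2 \times U_3$ with $\sum_j \dim U_j \ge 7$, then one $U_j$ would be $\F^3$, and the other two would be non-zero and contained in a common line, which is impossible. The determinant vanishes on $U \times U \times U$ for each of the $q^2+q+1$ planes $U \subset \F^3$.

Take the direct sum of $\lfloor k/3 \rfloor$ determinants and of $I_{3,k-3\lfloor k/3\rfloor}$. By Gowers's theorem \cite{Gowers} that $\sr(T \oplus T')=\sr T+\sr T'$, it has slice rank $k$. Choosing a minimal cover in each summand shows that $N(3,k,q) \ge q^{2\lfloor k/3 \rfloor}$.
\end{construction}

\section{Statements of main results}\label{statements}

Our main theorem says that these constructions describe the size of $N(d,k,q)$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for every prime power $q$ and every $k \ge 1$.
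\begin{enumerate}
\item If $d \ge 4$, $k \ge 2$ and $q^k \ge d^C$, then
\[N(d,k,q)=\begin{cases} \frac d2\, G_k & \text{if $d$ is even,}\\[3pt] \frac{d-3}2\, G_k+N(3,k,q) & \text{if $d$ is odd,}\end{cases}\]
and the tensors attaining the maximum are exactly those of Construction \ref{extremal}.
\item For order-$3$ tensors,
\[\max\big(3^k,\,q^{2\lfloor k/3\rfloor}\big) \le N(3,k,q) \le q^{Ck}.\]
\item For every $d \ge 4$,
\[\max\big(d^k,\,q^{\lfloor k^2/4\rfloor}\big) \le N(d,k,q) \le C\, d^k q^{\lfloor k^2/4\rfloor},\]
and also
\[N(d,k,q) \le C\,(4qk^2)^k \max\big(d^k,\,q^{k^2/4}\big).\]
\end{enumerate}
\end{theorem}

By the second item, the term $N(3,k,q)$ in the first is negligible compared with $G_k$ when $k$ is large. The third item covers all values of the parameters. It shows that
\[\log N(d,k,q)=(1+o(1))\max\big(k \log d,\ \tfrac14 k^2 \log q\big)\]
as $k \to \infty$, uniformly in $d \ge 4$ and $q$.

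The hypothesis $q^k \ge d^C$ cannot be removed, and has the right form. If $q^k \le d^3$ and $k$ is large, then $d^k>dG_k$ by \eqref{binomial}, so Construction \ref{diagonal} beats the formula for even $d$.

The starting point of the proof is a bound with no unspecified constant. For $|r|=k$, let $\binom{k}{r}_q$ be the Gaussian multinomial coefficient, that is, the number of flags in $\F^k$ whose successive quotients have dimensions $r_1,\dots,r_d$.

\begin{theorem}\label{gaussian}
For every type $r$ of size $k$ we have $N_r \le \binom{k}{r}_q$.
\end{theorem}

This already settles Karam's second count asymptotically.

\begin{corollary}\label{functions}
Let $d \ge 2$ and $k \ge 1$. Let $P$ be the maximum, over order-$d$ tensors with slice rank $k$, of the number of possibilities for $(r,(a_{j,i}))$ in a decomposition \eqref{decomposition} with length $k$. Then $d\,|\GL_k(\F)| \le P \le d^k|\GL_k(\F)|$, and if $q^k>d^2$ then
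\[P \le \frac{d\,|\GL_k(\F)|}{1-dq^{-k/2}}.\]
\end{corollary}

Theorem \ref{main} rests on the next three propositions. The first says that, in order $3$, many minimal covers share a large subspace.

\begin{proposition}\label{common}
Let $T$ be an order-$3$ tensor with slice rank $k \ge 1$, and let $r$ be a type with $r_3 \ge k/3$ and $\ca_r(T) \ne \emptyset$. Then there is a subspace $W \subset E_3^*$ with $\dim W \ge k/66$ such that $W \subset A_3$ for a proportion at least $q^{-163k}$ of the covers $A \in \ca_r(T)$.
\end{proposition}

The second says that covers spread over three or more coordinates are rare.

\begin{proposition}\label{types}
There is an absolute constant $C_1$ such that the following holds for every $d$, every $q$, and every type $r$ with size $k \ge 1$ and with $s$ non-zero entries.
\begin{enumerate}
\item $N_r \le C_1q^{f(k)}$.
\item $N_r \le C_1(2qk^2)^kq^{f(k-s)}$.
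\item If $s \ge 3$ and $k \ge 4$, then $N_r \le C_1q^{f(k)-sk/500}$.
\end{enumerate}
\end{proposition}

The third says that an irreducible tensor of higher order cannot compete with a matrix.

\begin{proposition}\label{irreducible}
There is an absolute constant $C_2$ such that if $d \ge 3$, $k \ge 2$ and $q^k \ge d^{C_2}$, then every irreducible order-$d$ tensor $T$ with slice rank $k$ satisfies $|\ca(T)|<G_k$.
\end{proposition}

\section{Deduction of the main theorem}\label{deduction}

\begin{proof}[Proof of Theorem \ref{main}]
All lower bounds come from Section \ref{constructions}. We take $C=\max(C_1,C_2,11000)$.

For the first item, let $T$ have slice rank $k \ge 2$, and write it as a product of $p$ irreducible tensors. By \eqref{product}, every factor has slice rank at least $k$, and hence order at least $2$. Consider what each factor contributes to the sum in \eqref{product}. A factor of order $2$ contributes $G_k$ if it has rank $k$, and nothing otherwise. A factor of larger order contributes less than $G_k$, by Proposition \ref{irreducible}.

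If $d$ is even, then $p \le d/2$. So $|\ca(T)| \le \frac d2G_k$, with equality only if all factors are bilinear forms with rank $k$.

If $d$ is odd and $p \le (d-3)/2$, then $|\ca(T)| \le \frac{d-3}2G_k$, which is less than the claimed maximum. Otherwise there are $(d-3)/2$ factors of order $2$ and one of order $3$. Then $|\ca(T)| \le \frac{d-3}2G_k+N(3,k,q)$, with equality only for the tensors of Construction \ref{extremal}.

For the second item, put $B=163 \cdot 66=10758$. We show by induction on $k=|r|$ that $N_r \le q^{Bk}$ when $d=3$. This is clear for $k=0$. For $k \ge 1$ we may permute the coordinates so that $r_3 \ge k/3$. If $\ca_r(T) \neq \emptyset$, then Proposition \ref{common} and Lemma \ref{conditioning} give an integer $w \ge k/66$ with
\[|\ca_r(T)| \le q^{163k}N_{r-we_3} \le q^{163k+B(k-w)} \le q^{Bk}.\]
As there are at most $3^k \le q^{2k}$ types, the second item follows.

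For the third item, summing Proposition \ref{types}(1) over all types gives the first upper bound. There are at most $d^s\binom{k-1}{s-1}$ types with $s$ non-zero entries, so Proposition \ref{types}(2) gives
\[N(d,k,q) \le C_1(2qk^2)^k\sum_{s=1}^k\binom{k-1}{s-1}d^sq^{(k-s)^2/4}.\]
The logarithm of $d^sq^{(k-s)^2/4}$ is convex in $s$. On $[0,k]$ this quantity is therefore at most $\max(d^k,q^{k^2/4})$, and the second upper bound follows.
\end{proof}

\section{A simple bound for each type}\label{simple}

A $d$-uniform hypergraph with covering number $k$ has at most $d^k$ minimum vertex covers, as one sees by branching on the vertices of an edge. We imitate this classical argument. The edge is replaced by a point at which $T$ does not vanish, and we move that point at random, one coordinate at a time.

\begin{proof}[Proof of Theorem \ref{gaussian}]
We use induction on $k$, the case $k=0$ being clear. Let $T$ have slice rank $k \ge 1$, and fix $(v_1,\dots,v_d)$ with $T(v_1,\dots,v_d)=1$. For $j=1,\dots,d$ in turn, define
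\[\ell_j=T(u_1,\dots,u_{j-1},\cdot,v_{j+1},\dots,v_d) \in E_j^*\]
and choose $u_j$ uniformly from the affine hyperplane $\{\ell_j=1\}$. This is possible because $\ell_1(v_1)=1$ and $\ell_{j+1}(v_{j+1})=\ell_j(u_j)=1$. At the end, $T(u_1,\dots,u_d)=1$.

Fix $A \in \ca_r(T)$. Let $p_j$ be the probability that $u_i \in U_i$ for all $i \le j$, so that $p_0=1$ and $p_d=0$. Condition on $u_1,\dots,u_{j-1}$. If $\ell_j \notin A_j$, then $u_j \in U_j$ with probability exactly $q^{-r_j}$, and if $\ell_j \in A_j$, then $u_j \notin U_j$. Hence
\[p_{j-1}-q^{r_j}p_j=\Pr[u_i \in U_i \text{ for all } i<j, \text{ and } \ell_j \in A_j] \le \Pr[\ell_j \in A_j].\]
Multiplying by $q^{r_1+\dots+r_{j-1}}$ and summing over $j$, the left-hand side telescopes, and we obtain
\[1 \le \sum_{j=1}^d q^{r_1+\dots+r_{j-1}}\Pr[\ell_j \in A_j].\]
The distribution of $\ell_j$ does not depend on $A$, and $\ell_j \ne 0$. Summing over $A$ and applying Lemma \ref{conditioning} therefore gives
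\[|\ca_r(T)| \le \sum_{j=1}^d q^{r_1+\dots+r_{j-1}}N_{r-e_j} \le \binom kr_q\sum_{j=1}^d q^{r_1+\dots+r_{j-1}}\,\frac{q^{r_j}-1}{q^k-1}=\binom kr_q.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{functions}]
The lower bound comes from the $d$ covers of $I_{d,k}$ that have a single non-zero subspace. For the upper bounds, put $\sigma(r)=\sum_{i<j}r_ir_j$. A cover of type $r$ has $\prod_j|\GL_{r_j}(\F)|$ choices of bases, and counting the stabiliser of a flag gives
\[\binom kr_q\prod_j|\GL_{r_j}(\F)|=q^{-\sigma(r)}|\GL_k(\F)|.\]
So $P \le |\GL_k(\F)|\sum_r q^{-\sigma(r)} \le d^k|\GL_k(\F)|$. If $\max_jr_j=k-t$, then $2\sigma(r)=k^2-\sum_jr_j^2 \ge kt$. At most $d^{t+1}$ types have this property, so $\sum_rq^{-\sigma(r)} \le d\sum_{t \ge 0}(dq^{-k/2})^t$.
\end{proof}

\section{The proof for order-$3$ tensors}\label{three}

This section proves Proposition \ref{common}. We look for subspaces $K_1 \subset E_1$ and $K_2 \subset E_2$, with total codimension noticeably less than $k$, such that $T$ vanishes on $K_1 \times K_2 \times U_3$ for many minimal covers at once. Since $\sr T=k$, the linear forms $T(x,y,\cdot)$ with $x \in K_1$ and $y \in K_2$ must then span a large subspace, and this subspace lies in each of the corresponding $A_3$.

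We find $K_1$ and $K_2$ from random vectors of $E_3$. Each such vector lies in $U_3$ with probability only $q^{-r_3}$, so we must use few of them. A first step, with nine vectors, makes the remaining ranks small. A second step makes them zero.

Two of the tools have earlier sources. Restricting repeatedly to the kernels of forms in a space of low rank appears in a lemma of Haramaty and Shpilka, for which see \cite{Lampert}. Rectangular block matrices with blocks in a given space, known as blow-ups, were studied by Derksen and Makam \cite{DM} and by Ivanyos, Qiao and Subrahmanyam \cite{IQS}.

Let $\FL$ be the extension of $\F$ of degree $12$, and let $Q=|\FL| \ge 4096$. Until the last step of the proof, $T$ and all vector spaces are extended to $\FL$. The \emph{generic rank} of a linear space of bilinear forms is the largest rank in its span over the algebraic closure.

The second part of the next lemma is also used by Moshkovitz and Zhu \cite{MZ}. It follows from the Schwartz--Zippel lemma with multiplicities of Dvir, Kopparty, Saraf and Sudan \cite[Lemma 8]{DKSS}: a non-zero polynomial of degree at most $g$ vanishes at a uniformly random point of $\FL^n$ with expected multiplicity at most $g/Q$.

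\begin{lemma}\label{kernels}
Let $\cm$ be a linear space of bilinear forms over $\FL$ with generic rank $g$.
\begin{enumerate}
\item For $M \in \cm$, the restriction of $\cm$ to the product of the left and right kernels of $M$ has generic rank at most $g-\rk M$.
\item If $M$ is uniformly random in $\cm$, then $\E(g-\rk M) \le g/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases in which $M=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. Suppose that some $M'$ in the span of $\cm$ over the algebraic closure has a non-zero $h \times h$ minor $\mu$ in its lower right block. Adding the first $\rk M$ rows and columns, we get a minor of $M+tM'$ equal to $\mu t^h+O(t^{h+1})$. Hence $\rk M+h \le g$.

For the second part, take a $g \times g$ minor that is a non-zero polynomial on $\cm$. It has degree $g$. It vanishes at $M$ with multiplicity at least $g-\rk M$, because after constant row operations at least $g-\rk M$ of its rows vanish at $M$.
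\end{proof}

For a pair $K=(K_1,K_2)$ of subspaces of $E_1$ and $E_2$, put $c(K)=\codim K_1+\codim K_2$. For a subspace $U \subset E_3$, let $g(K,U)$ be the generic rank of the space of forms $T(\cdot,\cdot,u)|_{K_1 \times K_2}$ with $u \in U$. This quantity is monotone and subadditive in $U$. We put $\rho_0=12k/Q$.

\begin{lemma}\label{firststep}
Under the assumptions of Proposition \ref{common}, there is a pair $K$ with $c(K) \le 32k/33+\rho_0$ such that $g(K,U_3) \le \rho_0$ for a proportion at least $Q^{-9k}/18$ of the covers in $\ca_r(T)$.
\end{lemma}

\begin{proof}
Let $1 \le i,j \le 3$. To an $i \times j$ array $u=(u_{ab})$ of vectors of $E_3$ we attach the bilinear form
\[M_u(x,y)=\sum_{a=1}^i\sum_{b=1}^jT(x_a,y_b,u_{ab}) \qquad \text{on } E_1^i \times E_2^j.\]
Let $M_u'$ and $M_u''$ be the forms obtained by deleting the last row and the last column of the array respectively. Let $K_1$ and $K_2$ be the projections of the left and right kernels of $M_u$ to their last coordinates, and put $K_u=(K_1,K_2)$. The kernel of the first projection is the left kernel of $M_u'$, so $\codim K_1=\rk M_u-\rk M_u'$. Arguing in the same way for $K_2$, we get
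\begin{equation}\label{codim}
c(K_u)=2\rk M_u-\rk M_u'-\rk M_u''.
\end{equation}

Fix $A \in \ca_r(T)$. Let $R(i,j)$ be the generic rank of the space of forms $M_u$ with all $u_{ab} \in U_3$, and put $R(0,j)=R(i,0)=0$. These forms vanish on $U_1^i \times U_2^j$, so
\[R(i,j) \le ir_1+jr_2 \le 3(k-r_3) \le 2k.\]
Let $\delta$ be the minimum over $1 \le i,j \le 3$ of $2R(i,j)-R(i-1,j)-R(i,j-1)$. The inequality $R(i,j) \ge \frac12(\delta+R(i-1,j)+R(i,j-1))$ gives successively the entrywise bounds
\[\big(R(i,j)\big)_{1 \le i,j \le 3} \ge \delta\begin{pmatrix}1/2&3/4&7/8\\3/4&5/4&25/16\\7/8&25/16&33/16\end{pmatrix}.\]
Hence $\delta \le 32k/33$. One pair $(i,j)$ attains the minimum for at least a ninth of the covers. We fix this pair and keep only these covers.

For such a cover, choose the $u_{ab}$ independently and uniformly from $U_3$, and put
\[X=\big(R(i,j)-\rk M_u\big)+\big(R(i-1,j)-\rk M_u'\big)+\big(R(i,j-1)-\rk M_u''\big).\]
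The three terms are nonnegative, and $\E X \le 6k/Q$ by Lemma \ref{kernels}(2). So $X \le \rho_0$ with probability at least $1/2$. By \eqref{codim}, $c(K_u) \le \delta+X$.

Now consider an array whose only non-zero entry is some $v \in U_3$ in position $(i,j)$. The restriction of its form to the kernels of $M_u$ is the pullback of $T(\cdot,\cdot,v)|_{K_1 \times K_2}$ along two surjections, so these two forms have the same rank. This remains true over the algebraic closure. Lemma \ref{kernels}(1) therefore gives $g(K_u,U_3) \le R(i,j)-\rk M_u \le X$.

Finally, choose the $u_{ab}$ uniformly from all of $E_3$. For each cover that we kept, they all lie in $U_3$ with probability at least $Q^{-9k}$. So with probability at least $Q^{-9k}/2$ we have both $c(K_u) \le 32k/33+\rho_0$ and $g(K_u,U_3) \le \rho_0$. The pair $K_u$ does not depend on the cover, and the lemma follows by averaging.
\end{proof}

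We could now bring $g(K,U_3)$ down to zero with about $\log_Q k$ further vectors of $U_3$, but this would lose a factor $k^{O(k)}$. Instead we make each vector serve $m$ covers at once and take an $m$th root, as in the method of dependent random choice \cite{FS}.

\begin{lemma}\label{secondstep}
Let $\cx$ be a non-empty finite multiset of subspaces of $E_3$ with codimension at most $k$. Let $K$ be a pair with $g(K,U) \le \rho$ for all $U \in \cx$, and let $m,h \ge 1$ be integers. Then there is a pair $K'$ with $c(K') \le c(K)+2m\rho$ such that $g(K',U) \le 2m\rho Q^{-h}$ for a proportion at least $(Q^{-hk}/2)^{1/m}$ of the $U \in \cx$.
\end{lemma}

\begin{proof}
Given $v=(v_1,\dots,v_h) \in E_3^h$, put $K^0=K$. For $t \in [h]$, let $K^t$ be the pair of kernels of the form $T(\cdot,\cdot,v_t)$ restricted to $K^{t-1}_1 \times K^{t-1}_2$, and let $\tau_t$ be the rank of this restriction. Thus $c(K^t)=c(K^{t-1})+2\tau_t$. Call $v$ \emph{good} for $U$ if $c(K^h) \le c(K)+2m\rho$ and $g(K^h,U) \le 2m\rho Q^{-h}$. Let $p(v)$ be the proportion of $U \in \cx$ for which $v$ is good.

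Let $V$ be the sum of any $m$ members of $\cx$. Then $\codim V \le k$ and $g(K,V) \le m\rho$. Suppose that $v$ is uniform in $V^h$. By Lemma \ref{kernels}(1),
\[g(K^t,V) \le g(K^{t-1},V)-\tau_t.\]
So $\sum_t\tau_t \le m\rho$ always holds, and Lemma \ref{kernels}(2) gives $\E\,g(K^h,V) \le m\rho Q^{-h}$. By Markov's inequality, with probability at least $1/2$ the tuple $v$ is good for $V$, and hence for each of the $m$ members.

A uniform $v \in E_3^h$ lies in $V^h$ with probability at least $Q^{-hk}$. Averaging over $m$ independent uniform members of $\cx$, we obtain $\E_v\,p(v)^m \ge Q^{-hk}/2$. We take $K'=K^h$ for a tuple $v$ maximising $p(v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{common}]
Start from the pair and the covers given by Lemma \ref{firststep}. For $t=0,1,2,\dots$ apply Lemma \ref{secondstep} to the spaces $U_3$ of the remaining covers, with
\[\rho=4^{-t}\rho_0, \qquad m=2^t, \qquad h=t+1,\]
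and keep the covers that satisfy its conclusion. Since $Q \ge 8$ we have $2mQ^{-h} \le 1/4$, so the hypothesis of the next application holds. We stop as soon as $\rho<1$, at which point $g(K,U_3)=0$ for all remaining covers.

In total, $c(K)$ has increased by at most $\sum_{t \ge 0}2^{t+1}4^{-t}\rho_0=4\rho_0$. The final pair $K$ therefore satisfies
\[c(K) \le \frac{32k}{33}+\frac{60k}{Q} \le \frac{65k}{66}.\]
The proportion of $\ca_r(T)$ that remains is at least
\[\frac{Q^{-9k}}{18}\prod_{t \ge 0}\left(\frac{Q^{-(t+1)k}}2\right)^{2^{-t}}=\frac{Q^{-13k}}{72} \ge q^{-163k}.\]

It remains to return to $\F$. Let $V$ be the $\F$-vector space of those $u$ in the original space $E_3$ for which $T(\cdot,\cdot,u)$ vanishes on $K_1 \times K_2$. It contains $U_3$ for every remaining cover.

Call a pair $(Z_1,Z_2)$ over $\FL$ \emph{admissible} if $T$ vanishes on $Z_1 \times Z_2 \times V$. If $Z$ and $Z'$ are admissible, then so are $(Z_1+Z_1',Z_2 \cap Z_2')$ and $(Z_1 \cap Z_1',Z_2+Z_2')$, and their values of $c$ add up to $c(Z)+c(Z')$. So among the admissible pairs minimising $c$, there is one whose first space $Z_1$ contains all the other first spaces. Its second space is the largest one that forms an admissible pair with $Z_1$. This pair is unique, so it is invariant under the Galois group of $\FL/\F$, and hence defined over $\F$.

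Together with $V$, this pair gives a cover of $T$ over $\F$. Thus $k \le c(Z)+\codim V \le 65k/66+\codim V$. We take $W$ to be the annihilator of $V$.
\end{proof}

\section{The proof in the general case}\label{general}

We now prove Propositions \ref{types} and \ref{irreducible}. The idea is as follows. A random point lies in $U_1 \times \dots \times U_d$ with probability $q^{-k}$. When it does, Lemma \ref{generation} suggests that it should reveal a non-zero element of every non-zero $A_j$. Revealing two elements at a time leads to the exponent $k^2/4$, and revealing three or more leads to a smaller exponent. Over small fields a single point may fail to reveal enough, so we allow several vectors in each coordinate.

Let $\theta(m,g)$ be the infimum, over all finite-dimensional $\F$-vector spaces and all choices of $g$ proper subspaces, of the probability that the span of $m$ independent uniform vectors is contained in none of these subspaces.

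\begin{lemma}\label{avoid}
We have $\theta(m,g) \ge 1-gq^{-m}$, $\theta(1,2) \ge (1-1/q)^2$, $\theta(1,3) \ge (1-1/q)(1-2/q)$ and $\theta(2,5) \ge 1/24$.
\end{lemma}

\begin{proof}
The first inequality is the union bound. For the next two we may assume that the subspaces are hyperplanes $H_1,\dots,H_g$. A random vector avoids $H_1$ with probability $1-1/q$, and lies in $H_i \setminus H_1$ with probability at most $(1-1/q)/q$. Hence $\theta(1,g) \ge (1-1/q)(1-(g-1)/q)$.

For the last inequality, the first vector lies on average in at most $5/2$ of the subspaces. So it lies in at most two of them with probability at least $1/6$. The second vector avoids these two with probability at least $1/4$.
\end{proof}

Fix a tensor $T$ and a type $r$. Let $S=\{j: r_j>0\}$, let $J \subset S$ be non-empty, and let $m_j \ge 1$ be an integer for each $j \in S$. A \emph{sample} consists of $m_j$ independent uniform vectors of $E_j$ for each $j \in S$. Let $Y_j$ be their span, and put $Y_j=E_j$ for $j \notin S$. For $i \in J$, let $W_i \subset E_i^*$ be the span of the forms
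\[T(y_1,\dots,y_{i-1},\cdot,y_{i+1},\dots,y_d) \qquad \text{with } y_j \in Y_j \text{ for } j \neq i.\]
The sample \emph{captures} $A \in \ca_r(T)$ if $Y_j \subset U_j$ for all $j$ and $W_i \ne 0$ for all $i \in J$. We write $e_J=\sum_{i \in J}e_i$.

\begin{lemma}\label{sampling}
Let $\beta$ be the probability that the sample captures at least one cover. Then $\beta \le 1/q$, and
\[|\ca_r(T)|\prod_{j \in S}\theta(m_j,|J \setminus \{j\}|) \le \beta\,q^{\sum_{j \in S}m_jr_j}\,N_{r-e_J}.\]
\end{lemma}

\begin{proof}
If the sample captures $A$, then $0 \ne W_i \subset A_i$ for all $i \in J$. By Lemma \ref{conditioning}, a sample therefore captures at most $N_{r-e_J}$ covers. Moreover, for a fixed $i \in J$, a capture forces the non-zero space $W_i$ to vanish on $Y_i$. As $W_i$ is independent of $Y_i$, this gives $\beta \le 1/q$.

Fix $A \in \ca_r(T)$. The event that $Y_j \subset U_j$ for all $j$ has probability $q^{-\sum m_jr_j}$. Condition on this event, so that the vectors are independent and uniform in the spaces $U_j$, and expose the $Y_j$ with $j \in S$ one at a time.

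At each stage and for each $i \in J$, consider the product whose $i$th factor is $E_i$ and whose $j$th factor, for $j \ne i$, is $Y_j$ if $Y_j$ has been exposed and $U_j$ otherwise. We try to keep $T$ non-zero on all of these products. This holds at the start, by Lemma \ref{generation}. When $Y_j$ is exposed, the condition for $i=j$ is unaffected, and the condition for each $i \in J \setminus \{j\}$ fails only if $Y_j$ lies in a certain proper subspace of $U_j$. So all the conditions survive this step with probability at least $\theta(m_j,|J \setminus \{j\}|)$.

If they survive to the end, then the sample captures $A$. Summing over $A$, and comparing with the upper bound $\beta N_{r-e_J}$ on the expected number of captured covers, proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{types}]
Put $\nu_r=N_r/q^{f(|r|)}$. If $s \le 2$, then $\nu_r \le 4$ by Theorem \ref{gaussian} and \eqref{binomial}. If $s=k=3$, then Lemma \ref{sampling} with $J=S$ and all $m_j=1$ gives
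\begin{equation}\label{oneoneone}
N_r \le (1-1/q)^{-6}q^2,
\end{equation}
so $\nu_r \le 64$.

For any $s \ge 2$ we can apply Lemma \ref{sampling} with $J=S$ and all $m_j$ equal to $m=\lceil\log_q(2s^2)\rceil$. The product of the factors $\theta$ is then at least $(1-1/(2s))^s \ge 1/2$. Since $\beta \le 1/2$, we get
\begin{equation}\label{allparts}
N_r \le q^{mk}N_{r-e_S}.
\end{equation}

We claim that there is an absolute constant $C_0$ such that, whenever $s \ge 3$ and $k \ge 4$, there is a non-empty $J \subset S$ with
\begin{equation}\label{step}
\nu_r \le C_0\,q^{-sk/500}\,\nu_{r-e_J}.
\end{equation}
We use the inequality $f(k)-f(k-g) \ge (2gk-g^2-1)/4$, and distinguish four cases. In the last three, Lemma \ref{avoid} bounds the product of the factors $\theta$ below by an absolute constant, and it suffices to gain $q^{-k/5}$ because $s<100$.

\emph{Case 1: $s \ge 100$.} Here $m \le 2+2\log_2s \le s/6$, and $f(k)-f(k-s) \ge (sk-1)/4$. So \eqref{allparts} gives $\nu_r \le q^{-sk/12+1/4}\nu_{r-e_S}$, which implies \eqref{step}.

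\emph{Case 2: $3 \le s<100$ and $q \ge 3$.} Take any $J$ of size $3$, and all $m_j=1$. Then $N_r=O(q^{k-1}N_{r-e_J})$. For $k \ge 4$ we have
\begin{equation}\label{gap}
k-1+f(k-3)=f(k-1)+1=f(k)-\lfloor k/2\rfloor+1 \le f(k)-k/5,
\end{equation}
and \eqref{step} follows.

\emph{Case 3: $s \in \{3,4\}$ and $q=2$.} Let $J$ index three largest entries of $r$. Take $m_j=1$ for $j \in J$, and $m_j=2$ for the remaining element of $S$, if there is one. Then $\sum m_jr_j \le 5k/4$, while $f(k)-f(k-3) \ge 3k/2-5/2$. Hence $\nu_r=O(2^{-k/4}\nu_{r-e_J})$.

\emph{Case 4: $5 \le s<100$ and $q=2$.} Take any $J$ of size $5$, and all $m_j=2$. Then $\sum m_jr_j=2k$, while $f(k)-f(k-5) \ge 5k/2-13/2$. Hence $\nu_r=O(2^{-k/2}\nu_{r-e_J})$.

This proves the claim. Now iterate \eqref{step} until we reach a type with $s \le 2$ or with $s=k=3$. The size decreases at each step, so every type satisfies
\[\nu_r \le 64\prod_{n \ge 4}\max\big(1,\,C_02^{-3n/500}\big).\]
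The product is finite, which proves the first item. Substituting this bound in \eqref{step} proves the third. Substituting it in \eqref{allparts}, where $q^m \le 2qk^2$, proves the second for $s \ge 2$. For $s=1$ we have $N_r \le 1$ by Theorem \ref{gaussian}.
\end{proof}

Types with two non-zero entries are the ones that occur for matrices. The next lemma shows that they too become rare when the tensor is irreducible.

\begin{lemma}\label{twoparts}
Let $T$ be an irreducible tensor with order $d \ge 3$ and slice rank $k$, and let $r$ have exactly two non-zero entries. Then $|\ca_r(T)|$ is at most $2$ if $k=2$, at most $24q$ if $k=3$, and at most $24q^{f(k)-k/5}$ if $k \ge 4$.
\end{lemma}

\begin{proof}
We may assume that $r=(r_1,r_2,0,\dots,0)$ with $1 \le r_1 \le r_2$ and $r_1+r_2=k$. Let $\cm$ be the span of the bilinear forms $T(\cdot,\cdot,x_3,\dots,x_d)$. Since $T$ is irreducible, $\dim\cm \ge 2$. For $A \in \ca_r(T)$, every form in $\cm$ vanishes on $U_1 \times U_2$. By Lemma \ref{generation}, $A_2$ is spanned by the forms $M(u,\cdot)$ with $M \in \cm$ and $u \in U_1$, and symmetrically for $A_1$. In particular, each of $A_1$ and $A_2$ determines the other.

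Suppose first that $k=2$, and that there are two distinct covers, given by $(\langle a\rangle,\langle b\rangle)$ and $(\langle a'\rangle,\langle b'\rangle)$. Then $a,a'$ are linearly independent, and so are $b,b'$. Every $M \in \cm$ vanishes on $(U_1 \cap U_1') \times E_2$ and on $E_1 \times (U_2 \cap U_2')$, so it lies in $\langle a,a'\rangle \otimes \langle b,b'\rangle$. Vanishing on $U_1 \times U_2$ and on $U_1' \times U_2'$ excludes the terms $a' \otimes b'$ and $a \otimes b$. Hence $\cm=\langle a \otimes b',a' \otimes b\rangle$. Any cover in $\ca_r(T)$ must then have $a \in A_1$ or $b' \in A_2$, so it is one of the two given covers.

Now let $k \ge 3$, so that $r_2 \ge 2$. For $u \in E_1$, let $\phi_u: \cm \to E_2^*$ be the linear map $M \mapsto M(u,\cdot)$. We split $\ca_r(T)$ into two classes.

The first class consists of the covers for which $\rk\phi_u \ge 2$ for some $u \in U_1$. For such a cover, some $2 \times 2$ minor of $\phi_u$ is a quadratic polynomial in $u$ that does not vanish everywhere on $U_1$. It is then non-zero on at least a quarter of $U_1$, by the Schwartz--Zippel lemma if $q \ge 3$ and by the minimum distance of Reed--Muller codes if $q=2$. So, with probability at least $q^{-r_1}/4$, a uniform $u \in E_1$ is such that the image of $\phi_u$ has dimension at least $2$ and lies in $A_2$. By Lemma \ref{conditioning}, Theorem \ref{gaussian} and \eqref{binomial}, the first class has size at most
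\[4q^{r_1}N_{r-2e_2} \le 16q^{r_1(r_2-1)}.\]

For a cover in the second class, the maps $\phi_u$ with $u \in U_1$ form a linear space of maps with rank at most $1$. Two non-zero such maps with different images have the same kernel, since otherwise their sum would have rank $2$. The images span $A_2$, which has dimension at least $2$, so all the non-zero maps have the same kernel. In other words, a hyperplane of $\cm$ vanishes on $U_1 \times E_2$.

Fix a two-dimensional subspace of $\cm$, independently of the cover. On each of its $q+1$ lines choose a non-zero $M$, and then a non-zero form $M(\cdot,y)$. The hyperplane above contains one of these lines, so $A_1$ contains one of the $q+1$ chosen forms. The second class therefore has size at most
\[(q+1)N_{r-e_1} \le 8q^{(r_1-1)r_2+1}.\]

For $k=3$ the two bounds add up to $24q$. For $k \ge 4$ they add up to at most $24q^{f(k-1)+1}$, and we conclude by \eqref{gap}.
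\end{proof}

\begin{proof}[Proof of Proposition \ref{irreducible}]
The types with one non-zero entry contribute at most $d$ covers in total.

Suppose that $k \ge 4$. There are at most $(dk)^s$ types with $s$ non-zero entries. Using $G_k \ge q^{f(k)} \ge q^k$, Lemma \ref{twoparts} and Proposition \ref{types}(3), we obtain
\[\frac{|\ca(T)|}{G_k} \le dq^{-k}+24(dk)^2q^{-k/5}+C_1\sum_{s \ge 3}\big(dk\,q^{-k/500}\big)^s.\]
With $z=q^k$ we have $d \le z^{1/C_2}$, $k \le \log_2z$ and $z \ge 3^{C_2}$. So the right-hand side is less than $1$ if $C_2$ is large enough.

If $k=2$, then Lemma \ref{twoparts} gives $|\ca(T)| \le d+2\binom d2=d^2$. This is less than $G_2=q+3$ when $C_2 \ge 4$.

If $k=3$ and $d=3$, then Lemma \ref{twoparts} and \eqref{oneoneone} give $|\ca(T)| \le 3+144q+(1-1/q)^{-6}q^2$. This is less than $2q^2 \le G_3$ when $q$ is large, which is the case if $C_2$ is large.

Finally, let $k=3$ and $d \ge 4$, and consider $r=(1,1,1,0,\dots,0)$. We view the trilinear forms $T(\cdot,\cdot,\cdot,x_4,\dots,x_d)$ as polynomials on $E_1 \times E_2 \times E_3$, and claim that they have no non-constant common factor over the algebraic closure. Otherwise their greatest common divisor, which is defined over $\F$, would divide $T$. A factor of a multihomogeneous polynomial is multihomogeneous, so this divisor would be a tensor on a non-empty subset of the first three coordinates, and its cofactor would be a tensor on the remaining coordinates. This contradicts irreducibility.

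By B\'ezout's inequality, in the form given by Cafure and Matera \cite[Lemma 2.2]{CM}, polynomials of degree at most $\delta$ in $n$ variables with no common factor over the algebraic closure have at most $\delta^2q^{n-2}$ common zeros in $\F^n$. Apply Lemma \ref{sampling} with $J=\{1,2,3\}$ and all $m_j=1$. A sample that captures a cover is a common zero of our trilinear forms, so $\beta \le 9q^{-2}$. Hence $|\ca_r(T)| \le 64 \cdot 9q^{-2} \cdot q^3=576q$.

The same bound holds for every type with three non-zero entries. Therefore $|\ca(T)| \le d+24d^2q+576d^3q$, which is less than $2q^2 \le G_3$ if $C_2$ is large enough.
\end{proof}

\section{Open questions}\label{open}

The main gap that we leave is in order $3$. Theorem \ref{main} shows that the exponent of $q$ is linear in $k$, but our proof gives the constant $11000$, whereas Construction \ref{determinant} gives $2/3$. The same gap affects the lower-order term of the formula for odd $d$. We expect the construction to be the correct one.

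\begin{conjecture}
There is an absolute constant $C$ such that $N(3,k,q) \le C^kq^{2k/3}$ for all $k$ and $q$.
\end{conjecture}

For $d \ge 4$, the third item of Theorem \ref{main} locates the transition between Constructions \ref{diagonal} and \ref{extremal} at about $q^k=d^4$, on a logarithmic scale. We have proved the exact formula only beyond a larger power of $d$.

\begin{question}
Does the formula in the first item of Theorem \ref{main} hold whenever $q^k \ge d^{4+\varepsilon}$ and $k$ is large in terms of $\varepsilon$? Is $N(d,k,q)=d^k$ whenever $q^k \le d^{4-\varepsilon}$ and $k$ is large in terms of $\varepsilon$?
\end{question}

\end{document}
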